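\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sS}{\mathbb{S}^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal blowup estimates of the Ball--Majumdar potential\\ and of its derivatives of all orders}
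\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ball--Majumdar potential is known to equal $-\frac12\ln\det(Q+\II/d)$ plus a Lipschitz remainder. We determine the exact range of this remainder in every dimension $d$. For $d=3$ we also find both optimal constants in the blowup estimate of Lu, Xu and Zhang, on the whole physical domain. We then prove sharp two-sided bounds for the eigenvalue gaps of the gradient. Finally, we show that the remainder is smooth up to the physical boundary, of Gevrey order $2$ and of no smaller order. This gives the blowup rate of every derivative of the potential. The Gevrey estimate, and a two-sided estimate of the Hessian, hold with a constant independent of $d$.
\end{abstract}

\section{Introduction}

A nematic liquid crystal consists of rod-like molecules that share a preferred orientation while their centers remain disordered. Mean field theory describes the orientations by an even probability density $\rho$ on the unit sphere $\sS$. The physical case is $d=3$, and we allow any $d\geq2$. The Landau--de Gennes theory keeps only the normalized second moment
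\[
Q=\int_{\sS}\Big(\n\otimes\n-\frac1d\II\Big)\rho(\n)\,\ud\n ,
\]
which lies in the space $\Q$ of symmetric traceless $d\times d$ matrices. Throughout we write
\[
M=Q+\frac1d\II,\qquad m_i=\lambda_i(Q)+\frac1d,\qquad m_1\leq\dots\leq m_d,
\]
and call $Q$ \emph{physical} if $m_1>0$. The Frobenius norm is $|\cdot|$, and $\|\cdot\|$ is the operator norm of a matrix or of a multilinear map.

A polynomial bulk energy does not keep $Q$ physical. Ball and Majumdar \cite{BM10} (see also \cite{KKLS86}) therefore replaced it by $f(Q)$ minus a multiple of $|Q|^2$, where
\begin{equation}
f(Q)=\inf_{\rho\in\A_Q}\int_{\sS}\rho\ln\rho\,\ud\n
\end{equation}
and $\A_Q$ is the set of even probability densities with normalized second moment $Q$. The function $f$ is smooth and convex on the physical domain and tends to $+\infty$ at its boundary. Its gradient $\nabla_\Q f\in\Q$ enters the static and dynamic equations, and differentiating these equations brings in higher derivatives. Their analysis thus depends on how $f$ and its derivatives blow up \cite{EKT16,FRSZ15,LX26}.

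For $d=3$, Lu, Xu and Zhang \cite{LXZ20} proved that $f(Q)+\frac12\ln m_1+\frac12\ln m_2$ is at most $-\ln(8\sqrt3)\approx-2.63$, and that it is at least $\ln16-8\ln\pi-\pi^5/16\approx-25.5$ when $m_2$ is small. They also showed that $|\nabla_\Q f|$ is comparable to $1/m_1$ when $m_1$ is small, and they left second derivatives for future work. Liu and Xu \cite{LX26} used duality to raise the lower constant to $-1-3\ln\pi\approx-4.43$. The most precise description known to us concerns the remainder
\begin{equation}\label{def-G}
G(M)=f(Q)+\frac12\ln\det(2\pi eM).
\end{equation}
Shi, Wu, Zhang and Zhang \cite{SWZZ26} proved that $G$ is Lipschitz for $d=2,3$. Wu, Zhang and Zhang \cite{WZZ26} extended this to every $d$, and identified the boundary values of $G$ with the remainders in lower dimensions. In this paper we determine the size and the exact regularity of $G$.

Our first result is the optimal form of \cite[Theorem 1.1]{LXZ20} on the whole physical domain.

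\begin{theorem}\label{thm-3d}
Let $d=3$ and $\vartheta=\max_{a>0}2ae^{-a^2}\int_0^ae^{t^2}\ud t\approx1.2847$. For every physical $Q$,
\begin{equation}\label{bound-3d}
-\ln(4\pi e\vartheta)\leq f(Q)+\frac12\ln\Big(\lambda_1(Q)+\frac13\Big)+\frac12\ln\Big(\lambda_2(Q)+\frac13\Big)\leq-\ln(4\pi e).
\end{equation}
Both constants, approximately $-3.782$ and $-3.531$, are optimal.
\end{theorem}

The upper bound comes from a stronger estimate, valid in all dimensions. Put
\[
\gamma_d=G(\II/d)=\frac d2\ln\frac{2\pi e}{d}-\ln|\sS|\quad(d\geq2),\qquad \gamma_1=\frac12\ln\frac{\pi e}{2}.
\]

\begin{theorem}\label{thm-f}
For every $d\geq2$ and every physical $Q$,
\begin{equation}\label{bound-G}
\gamma_d\leq G(M)\leq\gamma_1+\ln|M|<\gamma_1 .
\end{equation}
Equality holds on the left only for $Q=0$, and $\sup G=\gamma_1$. Moreover,
\begin{equation}\label{bound-free}
G(M)\geq\ln\frac{\sqrt\pi}{3}+\ln|M| .
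\end{equation}
\end{theorem}

\begin{remark}
The range of $G$ is therefore exactly $[\gamma_d,\gamma_1)$. For $d=3$, \eqref{bound-G} reads
\begin{equation}\label{bound-G3}
-\ln(12\sqrt3\,\pi)\leq f(Q)+\frac12\ln(m_1m_2m_3)\leq-\ln(4\pi e)+\frac12\ln(m_1^2+m_2^2+m_3^2).
\end{equation}
\end{remark}

Next we estimate the gradient, with no assumption that $Q$ is near the boundary.

\begin{theorem}\label{thm-gradient}
Let $d\geq2$, let $Q$ be physical, and let $\mu_1\leq\dots\leq\mu_d$ be the eigenvalues of $\nabla_\Q f(Q)$. Then
\begin{equation}\label{bound-mu}
\frac12\Big(\frac1{m_i}-\frac1{m_d}\Big)\leq\mu_d-\mu_i\leq\frac1{m_i}-\frac1{m_d},\qquad 1\leq i\leq d.
\end{equation}
In every dimension, $\frac12$ and $1$ are the best factors valid for all $i$ and $Q$. For $d=3$ it follows that
\begin{equation}\label{bound-grad3}
\frac1{2\sqrt2}\Big(\frac1{m_1}-\frac1{m_3}\Big)\leq|\nabla_\Q f(Q)|\leq\sqrt{\frac23}\Big(\frac1{m_1}-\frac1{m_3}\Big).
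\end{equation}
\end{theorem}

\begin{remark}
For uniaxial $Q$ the optimal density is a Watson distribution, for which bounds of this kind are due to Sra and Karp \cite{SK13}. For $d=2$ they are classical inequalities for Bessel functions \cite{A74}.
\end{remark}

The last theorem improves the Lipschitz regularity of \cite{SWZZ26,WZZ26} to the optimal Gevrey class.

\begin{theorem}\label{thm-higher}
There is an absolute constant $C$ such that, for all $d\geq2$, all physical $Q$, all $k\geq1$ and all $H,H_1,\dots,H_k\in\Q$,
\begin{gather}
\big|D^kG(M)[H_1,\dots,H_k]\big|\leq C^k(k!)^2\,\frac{|H_1|\cdots|H_k|}{|M|^k},\label{bound-gevrey}\\
C^{-1}\big|M^{-1/2}HM^{-1/2}\big|^2\leq D^2f(Q)[H,H]\leq C\big|M^{-1/2}HM^{-1/2}\big|^2.\label{bound-hessian}
\end{gather}
In particular, $G$ and all its derivatives extend continuously to the physical boundary. In no dimension can $(k!)^2$ be replaced by $(k!)^\alpha$ with $\alpha<2$, even if $C$ may depend on $d$.
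\end{theorem}

\begin{remark}
Since $|M|\geq d^{-1/2}$, \eqref{bound-gevrey} shows that
\[
D^kf(Q)[H,\dots,H]-\frac{(-1)^k(k-1)!}{2}\tr\big[(M^{-1}H)^k\big]
\]
is bounded on the physical domain for $|H|\leq1$. Hence $\|D^kf\|$ blows up exactly like $m_1^{-k}$. The case $k=2$ answers the question at the end of \cite{LXZ20}. The two estimates also give $(Df[H])^2\leq Cd\,D^2f[H,H]$, which for $d=3$ is the inequality of \cite{FRSZ15} used in \cite{LX26}. We do not determine the best value of $C$, nor the best constant in \eqref{bound-free}.
\end{remark}

Theorems \ref{thm-3d} and \ref{thm-f} are proved in Section 2, Theorem \ref{thm-gradient} in Section 3, and Theorem \ref{thm-higher} in Section 4.

\section{Blowup rate of $f$}

We use the following standard facts \cite{BM10,WZZ26}. The map $\nabla_\Q f$ is a diffeomorphism from the physical domain onto $\Q$. The minimizer in $\A_Q$ is the Bingham density $\rho_Q\propto\exp(\n\cdot\nabla_\Q f(Q)\n)$. For every symmetric matrix $B$,
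\begin{equation}\label{dual}
f(Q)\geq B:M-\ln\int_{\sS}e^{\n\cdot B\n}\,\ud\n,
\end{equation}
with equality if $\rho_Q\propto e^{\n\cdot B\n}$.

By rotation invariance we may take $M=\diag(m_1,\dots,m_d)$. Then $\nabla_\Q f=\diag(\mu_1,\dots,\mu_d)$, and we write $\av{\cdot}$ for the average against $\rho_Q$. Integrating $(n_j\partial_i-n_i\partial_j)(n_in_j\rho_Q)$ over the sphere gives the well-known identity
\begin{equation}\label{rotation}
m_j-m_i=2(\mu_j-\mu_i)\av{n_i^2n_j^2},\qquad i\neq j.
\end{equation}
So the $\mu_i$ are ordered like the $m_i$, with the same ties.

The key estimate says that the dominant coordinate is negatively correlated with each of the others.

\begin{lemma}\label{lem-correlation}
We have $\av{n_i^2n_d^2}<(1+2\delta_{id})m_im_d$ for $1\leq i\leq d$. Consequently,
\begin{equation}\label{strict}
\mu_d-\mu_i>\frac12\Big(\frac1{m_i}-\frac1{m_d}\Big)\qquad\text{whenever }m_i<m_d.
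\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_k=\mu_d-\mu_k\geq0$. For $t>0$ and a polynomial $u$, set
\[
P(t)=\int_{|x|^2<t}e^{-\sum\nu_kx_k^2}\,\ud x,\qquad p=P',\qquad
p_u(t)=\frac{\ud}{\ud t}\int_{|x|^2<t}u(x)e^{-\sum\nu_kx_k^2}\,\ud x .
\]
Then $\av u=p_u(1)/p(1)$. The Laplace transform of $p_u$ at $z>0$ is the Gaussian integral $\int_{\RR^d}u\,e^{-\sum(z+\nu_k)x_k^2}\ud x$. Since $\nu_d=0$, for $u=x_i^2$ and $u=x_i^2x_d^2$ it equals the transform of $p$ multiplied by
\[
\frac1{2(z+\nu_i)}\qquad\text{and}\qquad\frac{1+2\delta_{id}}{4z(z+\nu_i)},
\]
respectively. Inverting the transforms, we get
\begin{align}
2m_i\,p(1)&=\int_0^1e^{-\nu_i(1-t)}p(t)\,\ud t,\label{conv-1}\\
4\av{n_i^2n_d^2}\,p(1)&=(1+2\delta_{id})\int_0^1e^{-\nu_i(1-t)}P(t)\,\ud t.\label{conv-2}
\end{align}
Taking $i=d$ in \eqref{conv-1} gives $P(1)=2m_dp(1)$.

The function $(x,t)\mapsto\mathbf 1_{\{|x|^2<t\}}e^{-\sum\nu_kx_k^2}$ is log-concave. By Pr\'ekopa's theorem \cite{P73}, marginals of log-concave functions are log-concave. Thus $P$ is log-concave, that is, $P/p$ is nondecreasing. Also $P/p\sim2t/d$ as $t\to0$. Hence $P\leq2m_dp$ on $(0,1]$, with strict inequality near $0$. Inserting this into \eqref{conv-2} and using \eqref{conv-1} proves the first claim. Then \eqref{strict} follows from \eqref{rotation}.
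\end{proof}

We next view $\rho_Q$ as a conditioned Gaussian, normalized as in the saddlepoint method of Kume and Wood \cite{KW05}. Let $\Sigma$ be positive definite, let $g$ be a standard Gaussian vector in $\RR^d$, and put
\[
X=\Sigma^{1/2}g,\qquad S=|X|^2-\tr\Sigma .
\]
Let $q(\Sigma,s)$ be the density of $S$, which is smooth for $s>-\tr\Sigma$, and let $q(\Sigma)=q(\Sigma,0)$. Given $S=0$, the vector $X$ has density proportional to $e^{-x\cdot\Sigma^{-1}x/2}$ on the sphere $|x|^2=\tr\Sigma$. We denote this conditional expectation by $\av{\cdot}_\Sigma$ and define
\[
T(\Sigma)=\av{X\otimes X}_\Sigma .
\]
Clearly $\tr T(\Sigma)=\tr\Sigma$, $T(t\Sigma)=tT(\Sigma)$ and $q(t\Sigma,ts)=t^{-1}q(\Sigma,s)$. Polar coordinates give
\begin{equation}\label{Z-q}
Z_\Sigma:=\int_{\sS}e^{-\n\cdot\Sigma^{-1}\n/2}\,\ud\n=2q(\Sigma)\sqrt{\det(2\pi\Sigma)}\qquad\text{if }\tr\Sigma=1 .
\end{equation}
For each physical $Q$ there is exactly one $\Sigma$ with $T(\Sigma)=M$. It is $\frac12(c\II-\nabla_\Q f(Q))^{-1}$, where $c>\mu_d$ is fixed by $\tr\Sigma=1$, and the conditional density is then $\rho_Q$.

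In the next two lemmas $\Sigma=\diag(\sigma_1,\dots,\sigma_d)$ has arbitrary trace, $0<\sigma_1\leq\dots\leq\sigma_d$, and $T(\Sigma)=\diag(T_1,\dots,T_d)$. By scaling, Lemma \ref{lem-correlation} gives
\begin{equation}\label{strict-sigma}
\av{X_i^2X_d^2}_\Sigma\leq3T_iT_d,\qquad\frac1{\sigma_i}-\frac1{\sigma_d}\geq\frac1{T_i}-\frac1{T_d},
\end{equation}
and the second inequality is strict unless $\sigma_i=\sigma_d$. We also introduce the weight
\[
W=X\cdot\Sigma X=\sum_j\sigma_j^2g_j^2 .
\]

\begin{lemma}\label{lem-weight}
For $h\in\RR^d$ and $U=\sum_ih_i(g_i^2-1)$,
\begin{equation}\label{stein}
\av{WU}_\Sigma=0,\qquad\av{WU^2}_\Sigma=2\sum_{i<j}(h_i\sigma_j-h_j\sigma_i)^2\av{g_i^2g_j^2}_\Sigma .
\end{equation}
Moreover,
\begin{equation}\label{weight}
\av{W\,X\otimes X}_\Sigma=\av W_\Sigma\,\Sigma,\qquad T_i\geq\frac{\sigma_i}3,\qquad\frac13|\Sigma|^2\leq\av W_\Sigma\leq|\Sigma|^2 .
\end{equation}
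\end{lemma}

\begin{proof}
Let $\widetilde W=\sum_j\sigma_jh_jg_j^2$, and consider the vector field $V_i(g)=(Wh_i-\widetilde W\sigma_i)g_i$. Direct computation gives
\[
V\cdot\nabla S=0,\qquad g\cdot V-\operatorname{div}V=WU-\widetilde WS,\qquad
V\cdot\nabla U=2\sum_{i<j}(h_i\sigma_j-h_j\sigma_i)^2g_i^2g_j^2 .
\]
For a polynomial $\varphi(g)$ and $\chi\in C_c^\infty(\RR)$, Gaussian integration by parts therefore yields
\[
\EE\big[\chi(S)\,\varphi\,(WU-\widetilde WS)\big]=\EE\big[\chi(S)\,V\cdot\nabla\varphi\big].
\]
Letting $\chi$ tend to the Dirac mass at $0$, we get $\av{\varphi WU}_\Sigma=\av{V\cdot\nabla\varphi}_\Sigma$. The choices $\varphi=1$ and $\varphi=U$ give \eqref{stein}.

With $h=e_i$ we obtain $\av{WX_i^2}_\Sigma=\sigma_i\av W_\Sigma$. The off-diagonal moments vanish by symmetry, so the identity in \eqref{weight} holds. Since $\av W_\Sigma=\sum_j\sigma_jT_j$, \eqref{strict-sigma} gives
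\[
\sigma_d\av W_\Sigma=\sum_j\sigma_j\av{X_j^2X_d^2}_\Sigma\leq3T_d\av W_\Sigma .
\]
Thus $T_d\geq\sigma_d/3$. Using \eqref{strict-sigma} again, $1/T_i\leq1/\sigma_i+2/\sigma_d\leq3/\sigma_i$, and so $\av W_\Sigma\geq|\Sigma|^2/3$. Finally,
$\av W_\Sigma^2\leq\av{W^2}_\Sigma=\sum_i\sigma_i\av{WX_i^2}_\Sigma=|\Sigma|^2\av W_\Sigma$.
\end{proof}

\begin{lemma}\label{lem-Phi}
Let $\Phi(\Sigma)=\EE\max\{S,0\}$. Then
\begin{equation}\label{Phi}
\Phi(\Sigma)=2q(\Sigma)\av W_\Sigma,\qquad\sqrt{\frac2{\pi e}}\,|\Sigma|\leq\Phi(\Sigma)\leq\frac{|\Sigma|}{\sqrt\pi}.
\end{equation}
In particular, $q(\Sigma)\geq(2\pi e)^{-1/2}|\Sigma|^{-1}$.
\end{lemma}

\begin{proof}
As a function of $\sigma\in[0,\infty)^d$, $\Phi$ is continuous, symmetric and homogeneous of degree one. For smooth $\chi$ with $\chi'\in C_c^\infty$, integration by parts gives $\EE[(g_i^2-1)\chi(S)]=2\EE[X_i^2\chi'(S)]$. Letting $\chi$ tend to the Heaviside function, we find on $(0,\infty)^d$ that
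\[
\frac{\partial\Phi}{\partial\sigma_i}=\EE\big[(g_i^2-1)\mathbf 1_{\{S>0\}}\big]=2q(\Sigma)T_i .
\]
Euler's relation now gives the identity in \eqref{Phi}.

Let $\sigma$ minimize or maximize $\Phi$ on the compact set $\{\sigma\in[0,\infty)^d:|\sigma|=1\}$, and suppose that it has $k$ nonzero entries. We discard the others and work in $\RR^k$. By Lagrange's rule, $(T_i)$ is proportional to $(\sigma_i)$. The two vectors have the same sum, so $T_i=\sigma_i$ for all $i$. The strictness in \eqref{strict-sigma} then forces all $k$ entries to equal $k^{-1/2}$; for $k=1$ this is trivial.

For such $\sigma$ we have $S=(\chi_k^2-k)/\sqrt k$, with $\chi^2_k$ a chi-square variable, and $W=1$ on $\{S=0\}$. Hence, with $a=k/2$,
\[
\Phi=2q=\frac{\sqrt2\,a^{a-1/2}e^{-a}}{\Gamma(a)}=\frac1{\sqrt\pi}\exp\Big(-2\int_0^\infty\frac{\arctan(t/a)}{e^{2\pi t}-1}\,\ud t\Big),
\]
where the last equality is Binet's formula \cite[\S5.9]{NIST10}. This quantity increases with $k$, equals $\sqrt{2/(\pi e)}$ for $k=1$, and is less than $1/\sqrt\pi$. This proves \eqref{Phi}. The bound on $q$ follows from $\av W_\Sigma\leq|\Sigma|^2$.
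\end{proof}

\begin{remark}
Related extremal problems were studied for the entropy of nonnegative Gaussian quadratic forms in \cite{BNZ20}, and for the density at the mean of a weighted sum of exponential variables in \cite{T24}.
\end{remark}

\subsection{Proof of the upper bounds of $f$}

Given a physical $Q$, take $\Sigma=M$ and consider the trial density
\[
\rho^*(\n)=\frac{(\n\cdot M\n)\,e^{-\n\cdot M^{-1}\n/2}}{\av W_M\,Z_M}.
\]
By \eqref{weight} its second moment is exactly $M$, so $\rho^*\in\A_Q$. In particular $\int\rho^*\,\n\cdot M^{-1}\n=d$ and $\int\rho^*\,\n\cdot M\n=|M|^2$. By Jensen's inequality, \eqref{Z-q} and \eqref{Phi},
\[
f(Q)\leq\int_{\sS}\rho^*\ln\rho^*\,\ud\n\leq\ln|M|^2-\frac d2-\ln\big(\av W_MZ_M\big)
=\ln\frac{|M|^2}{\Phi(M)}-\frac12\ln\det(2\pi eM).
\]
The lower bound on $\Phi$ gives $G(M)\leq\gamma_1+\ln|M|$. Since $|M|^2\leq m_d<1$, this proves the upper bounds in \eqref{bound-G} and \eqref{bound-G3}, and hence the one in \eqref{bound-3d}.

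To see that they are optimal, take $B=-\frac12M^{-1}$ in \eqref{dual}. This gives
\begin{equation}\label{G-below}
G(M)\geq-\ln\big(2q(M)\big)=\ln\frac{\av W_M}{\Phi(M)}.
\end{equation}
Let $M=\diag(\eps,\dots,\eps,1-(d-1)\eps)$ and $\eps\to0$. The conditional density is proportional to $e^{\nu n_d^2}$ with $\nu\to\infty$, so it concentrates at $\pm e_d$ and $\av W_M\to1$. Also $\Phi(M)\to\sqrt{2/(\pi e)}$ by continuity. Thus $G(M)\to\gamma_1$. As $m_d\to1$, the upper constant in \eqref{bound-3d} is optimal too.\qed

\subsection{Proof of the lower bounds of $f$}

\noindent\textbf{Step 1: Theorem \ref{thm-f}.} Inequality \eqref{bound-free} follows from \eqref{G-below}, \eqref{weight} and \eqref{Phi}.

Next fix $0<\eps<1/d$, and let $M$ minimize $G$ on the compact set $\{\tr M=1,\ m_1\geq\eps\}$. Suppose $m_1<m_d$. Then $M+t(e_1\otimes e_1-e_d\otimes e_d)$ stays in this set for small $t>0$. The derivative of $G$ in this direction is
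\[
\mu_1-\mu_d+\frac1{2m_1}-\frac1{2m_d},
\]
which is negative by \eqref{strict}. This is a contradiction, so $\II/d$ is the only minimizer. Since $\eps$ is arbitrary, Theorem \ref{thm-f} is proved.

\medskip
\noindent\textbf{Step 2: Theorem \ref{thm-3d}.} Let $d=3$. For $\nu_1,\nu_2>0$ put
\[
Z(\nu_1,\nu_2)=\int_{\mathbb S^2}e^{-\nu_1n_1^2-\nu_2n_2^2}\,\ud\n
=2\int_{x^2+y^2<1}\frac{e^{-\nu_1x^2-\nu_2y^2}}{\sqrt{1-x^2-y^2}}\,\ud x\,\ud y .
\]
Substitute $(\sqrt{\nu_1}\,x,\sqrt{\nu_2}\,y)=r(\cos\phi,\sin\phi)$ and set $a(\phi)=(\nu_1^{-1}\cos^2\phi+\nu_2^{-1}\sin^2\phi)^{-1/2}$. Then
\[
\sqrt{\nu_1\nu_2}\,Z=\int_0^{2\pi}F(a(\phi))\,\ud\phi,\qquad
F(a)=\int_0^a\frac{2re^{-r^2}\,\ud r}{\sqrt{1-r^2/a^2}}=2ae^{-a^2}\int_0^ae^{t^2}\ud t .
\]
We have $F(0^+)=0$, $F(+\infty)=1$ and $F(1)>\frac2e(1+\frac13+\frac1{10})>1$. So $F$ attains its maximum $\vartheta$ at some $a_*>0$, and
\begin{equation}\label{Z-max}
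\sqrt{\nu_1\nu_2}\,Z(\nu_1,\nu_2)\leq2\pi\vartheta,\qquad\text{with equality for }\nu_1=\nu_2=a_*^2 .
\end{equation}
As in \cite{LX26}, we use \eqref{dual} with $B=-\diag(\nu_1,\nu_2,0)$ and $\nu_i=1/(2m_i)$. This gives
\begin{equation}\label{final-3d}
f(Q)\geq-1-\ln Z(\nu_1,\nu_2)\geq-\ln(4\pi e\vartheta)-\frac12\ln(m_1m_2).
\end{equation}
By \eqref{Z-max}, the gradient of $\ln(\sqrt{\nu_1\nu_2}\,Z)$ vanishes at $\nu_1=\nu_2=a_*^2$. The Bingham density with these parameters therefore has $m_i=1/(2\nu_i)$ for $i=1,2$, and these are its two smallest moments by \eqref{rotation}. For the corresponding $Q$, both inequalities in \eqref{final-3d} are equalities.\qed

\section{Blowup rate of $\nabla_\Q f$}

The lower bound in \eqref{bound-mu} is contained in Lemma \ref{lem-correlation} and \eqref{rotation}. The upper bound holds for every pair of indices.

\begin{lemma}\label{lem-pair}
For $i<j$ we have $\mu_j-\mu_i\leq1/m_i-1/m_j$ and $\av{n_i^2n_j^2}\geq\frac12m_im_j$.
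\end{lemma}

\begin{proof}
By continuity we may assume $\nu=\mu_j-\mu_i>0$. The two claims are then equivalent by \eqref{rotation}.

Condition on all coordinates other than $n_i,n_j$, and write $(n_j,n_i)=\sqrt s\,(\cos\phi,\sin\phi)$. The angle $\phi$ has conditional density proportional to $e^{\kappa\cos2\phi}$, where $\kappa=\nu s/2$. Hence the conditional means of $n_i^2$ and $n_j^2$ are
\[
u=\frac{s(1-r)}2,\qquad v=\frac{s(1+r)}2,\qquad r=\frac{\mathrm I_1(\kappa)}{\mathrm I_0(\kappa)},
\]
where $\mathrm I_0,\mathrm I_1$ are the modified Bessel functions. Amos \cite{A74} proved that $r\geq\kappa/(1+\sqrt{1+\kappa^2})$, which is the same as $\kappa\leq2r/(1-r^2)$. Therefore
\[
\frac1u-\frac1v=\frac{4r}{s(1-r^2)}\geq\nu,\qquad\text{that is,}\qquad u\leq\frac v{1+\nu v}.
\]
The last expression is concave in $v$. Averaging and applying Jensen's inequality, we get $m_i\leq m_j/(1+\nu m_j)$, which is the first claim.
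\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gradient}]
We have proved \eqref{bound-mu}. Let $\nu_i=\mu_d-\mu_i$. For $d=3$ we have $|\nabla_\Q f|^2=\frac23(\nu_1^2-\nu_1\nu_2+\nu_2^2)$ and $0\leq\nu_2\leq\nu_1$. So $\frac12\nu_1^2\leq|\nabla_\Q f|^2\leq\frac23\nu_1^2$, and \eqref{bound-grad3} follows.

If $\nu_2=\dots=\nu_d=0$ and $\nu_1\to\infty$, Laplace's method gives $2\nu_1m_1\to1$, while $1/m_d\leq d$. Thus the factor $\frac12$ is optimal. For the factor $1$, note that by \eqref{rotation}
\[
\frac{\mu_d-\mu_{d-1}}{1/m_{d-1}-1/m_d}=\frac{m_{d-1}m_d}{2\av{n_{d-1}^2n_d^2}} .
\]
Let $\nu_{d-1}\to0^+$ and, if $d\geq3$, let $\nu_1=\dots=\nu_{d-2}\to\infty$. Then $\rho_Q$ tends weakly to the uniform measure on a great circle, and the quotient tends to $\frac{1/4}{2/8}=1$.
\end{proof}

Combining Lemma \ref{lem-pair} with $T_i\geq\sigma_i/3$, we record that for diagonal $\Sigma$,
\begin{equation}\label{pair-g}
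\av{g_i^2g_j^2}_\Sigma\geq\frac{T_iT_j}{2\sigma_i\sigma_j}\geq\frac1{18},\qquad i\neq j .
\end{equation}

\section{Blowup rate of higher derivatives of $f$}

We prove Theorem \ref{thm-higher} by estimating the derivatives of $T$ and $G\circ T$ with respect to $\Sigma$, and then inverting $T$. In this section $c$ and $C$ denote positive absolute constants that may change from line to line. Spaces of matrices carry the Frobenius norm unless we say otherwise.

Fix $\alpha\geq1$. We say that a smooth map $F$ between finite-dimensional normed spaces has \emph{type} $A\geq1$ at $x$ if
\[
\|D^kF(x)\|\leq A^k(k!)^\alpha\qquad\text{for all }k\geq1 .
\]
We take $\alpha=2$ except in Section \ref{sec-optimal}. The next lemma is classical (see \cite{K79}). We include the proof to show that the dimension plays no role.

\begin{lemma}\label{lem-calculus}
For each $A$ there is $A'$, depending only on $A$, with the following properties.
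\begin{itemize}
\item[(a)] If $K$ has type $A$ at $x$ and $F$ has type $A$ at $K(x)$, then $F\circ K$ has type $A'$ at $x$.
\item[(b)] If $F$ has type $A$ at $x$ and $\|DF(x)^{-1}\|\leq A$, then its local inverse has type $A'$ at $F(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F_k=\|D^kF\|/(k!)^\alpha$. If $k_1+\dots+k_j=k$ with all $k_l\geq1$, then $j!\,k_1!\cdots k_j!\leq k!$. So Fa\`a di Bruno's formula gives
\[
(F\circ K)_k\leq\sum_{j=1}^kF_j\sum_{k_1+\dots+k_j=k}K_{k_1}\cdots K_{k_j}\leq A^{k+1}(1+A)^{k-1},
\]
which proves (a). For $K=F^{-1}$ we have $K_1\leq A$. For $k\geq2$, the same formula applied to $D^k(F\circ K)=0$ gives
\[
K_k\leq A\sum_{j=2}^kA^j\sum_{k_1+\dots+k_j=k}K_{k_1}\cdots K_{k_j}.
\]
By induction, $K_k$ is at most the $k$-th Taylor coefficient of the solution of $y=At+A^3y^2/(1-Ay)$ with $y(0)=0$. This solution is analytic near $t=0$ and depends only on $A$, which proves (b).
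\end{proof}

By (a), applying a bounded bilinear map to two bounded maps of type $C$ gives a map of type $C$. Also, the derivative of a map of type $C$ is bounded and of type $C$.

We first estimate $q$. The inverse Laplace representation used here is known for the Bingham normalizing constant \cite{SK15}, and is also the starting point of \cite{WZZ26}.

\begin{lemma}\label{lem-q}
Let $\Sigma$ be positive definite, $|\Sigma|=1$ and $|s|\leq\frac18$. Then $\|D^kq(\Sigma,s)\|\leq C^{k+1}(k!)^2$ for all $k\geq0$. Here the derivatives are taken in both variables, and a direction $(H,s')$ has norm $|H|+|s'|$.
\end{lemma}

\begin{proof}
The density of $|X|^2$ has Laplace transform $\prod_i(1+2z\sigma_i)^{-1/2}$. This function is holomorphic off $(-\infty,-1/(2\sigma_d)]$ and tends to zero as $|z|\to\infty$. By Jordan's lemma, the inversion contour can be moved to the contour $\mathcal C$ formed by the two rays $\arg z=\pm2\pi/3$. Thus, for every positive definite $\Sigma$ and every $s>-\tr\Sigma$,
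\begin{equation}\label{contour}
q(\Sigma,s)=\frac1{2\pi\mathrm i}\int_{\mathcal C}e^{zs}E(z,\Sigma)\,\ud z,\qquad
E(z,\Sigma)=\prod_ie^{z\sigma_i}(1+2z\sigma_i)^{-1/2}.
\end{equation}

\noindent\textbf{Step 1: decay on the contour.} Let $|\Sigma|=1$, $z\in\mathcal C\setminus\{0\}$, $t_i=2|z|\sigma_i$ and $L=\sum_i\ln\cosh t_i$. Then
\[
|e^{z\sigma_i}|=e^{-t_i/4},\qquad|1+2z\sigma_i|^2=1-t_i+t_i^2\geq\tfrac34\max\{1,t_i^2\}.
\]
Since $e^t(1-t+t^2)=\sum_{j\geq0}(j-1)^2t^j/j!\geq\cosh t$ for $t\geq0$, we get $|E(z,\Sigma)|\leq e^{-L/4}$. The function $u\mapsto\ln\cosh\sqrt u$ is increasing, concave and zero at $0$, and $\ln\cosh1>\frac25$. Hence
\[
L\geq\ln\cosh(2|z|)\geq2|z|-1,\qquad L\geq\tfrac25\sum_i\min\{1,t_i^2\}.
\]
In particular, $R=(\II+2z\Sigma)^{-1}$ satisfies
\[
\|R\|\leq\frac2{\sqrt3},\qquad|\II-R|^2=\sum_i\frac{t_i^2}{1-t_i+t_i^2}\leq4L .
\]

\noindent\textbf{Step 2: complex perturbations.} Let $H$ be complex symmetric with $|H|\leq1/(4|z|)$, so that $|2zRH|\leq1/\sqrt3$. The function $E(z,\Sigma+H)$ extends holomorphically to these $H$ by
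\[
\ln\frac{E(z,\Sigma+H)}{E(z,\Sigma)}=z\tr\big[(\II-R)H\big]+\frac12\sum_{j\geq2}\frac{(-1)^j}j\tr\big[(2zRH)^j\big].
\]
Since $|\tr B^j|\leq|B|^j$ for $j\geq2$, the right side has modulus at most $\frac12\sqrt L+\frac12\leq\frac L8+1$. Therefore
\[
|E(z,\Sigma+H)|\leq e^{1-L/8}\leq Ce^{-|z|/4}.
\]
So the integrand of \eqref{contour} is bounded by $Ce^{-|z|/8}$ on the complex ball of radius $1/(4|z|)$ about $(\Sigma,s)$. By Cauchy's estimate on a polydisc of radius $1/(4k|z|)$, its $k$-th derivative has norm at most $C(4k|z|)^ke^{-|z|/8}$. Integrating over $\mathcal C$ and using $k^k\leq e^kk!$ completes the proof.
\end{proof}

We extend $G$ to all positive definite matrices by $G(tM)=G(M)+\ln t$. We also set
\[
\ell(Y)=\ln\det(\II+Y)-\tr Y,\qquad
N(\Sigma)=\nabla_\Sigma\ln q(\Sigma,0)-\partial_s\ln q(\Sigma,0)\,\II .
\]

\begin{lemma}\label{lem-T}
For every positive definite $\Sigma$,
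\begin{equation}\label{param}
T(\Sigma)=\Sigma+2\Sigma N\Sigma,\qquad G(T(\Sigma))=-\ln\big(2q(\Sigma)\big)+\frac12\ell(2N\Sigma).
\end{equation}
If $|\Sigma|=1$, then $T$ and $G\circ T$ have type $C$ at $\Sigma$, and
\begin{equation}\label{N-bounds}
\|N\|\leq C,\qquad\|DN[H]\|\leq C|H|,\qquad\tfrac13\Sigma\leq T(\Sigma)\leq C\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
The density of $|X|^2$ at $t$ is $q(\Sigma,t-\tr\Sigma)$. Up to a factor depending only on $t$, it is also the integral of the Gaussian density over the sphere $|x|^2=t$. We differentiate the logarithms of both expressions in $\Sigma$ at fixed $t$, and then put $t=\tr\Sigma$. This gives
\[
N=\tfrac12\Sigma^{-1}\big(T(\Sigma)-\Sigma\big)\Sigma^{-1},
\]
which is the first identity. If $\tr\Sigma=1$ and $M=T(\Sigma)$, then $f(Q)=-\frac12\tr(\Sigma^{-1}M)-\ln Z_\Sigma$ and $\Sigma^{-1}M=\II+2N\Sigma$. The second identity now follows from \eqref{def-G} and \eqref{Z-q}. It extends to any trace by scaling.

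Let $|\Sigma|=1$. By Lemma \ref{lem-Phi}, $q(\Sigma)\geq c$, so $\ln q$ has type $C$ at $(\Sigma,0)$ by Lemmas \ref{lem-calculus} and \ref{lem-q}. Hence $N$ is bounded and of type $C$ as a map into the matrices equipped with the \emph{operator} norm. Since $|AB|\leq\|A\|\,|B|$, the maps $Y=2N\Sigma$ and $T=\Sigma+\Sigma Y$ are bounded and of type $C$ in the Frobenius norm. Together with \eqref{weight} this gives \eqref{N-bounds}.

Finally, $\|(\II+Y)^{-1}\|=\max_i\sigma_i/T_i\leq3$. From $D\ell(Y)[H]=-\tr[(\II+Y)^{-1}YH]$ we get $\|D\ell(Y)\|\leq3|Y|\leq C$. For $k\geq2$ we have $\|D^k\ell(Y)\|\leq3^k(k-1)!$. Thus $\ell$ has type $C$ at $Y$, and $G\circ T$ has type $C$ by \eqref{param}.
\end{proof}

The next lemma will show that $DT$ does not degenerate. We write $\Var_\Sigma$ and $\Cov_\Sigma$ for the variance and covariance given $S=0$.

\begin{lemma}\label{lem-variance}
Let $|\Sigma|=1$, and let $h$ be a symmetric matrix with $h:\Sigma=0$. Then
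\[
c|h|^2\leq\Var_\Sigma(g\cdot hg)\leq C|h|^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: upper bound.} Let $h$ be any symmetric matrix with $|h|\leq1$. Put $U=g\cdot hg-\tr h$ and $\theta=\pm\frac1{40}$. Weighting the Gaussian measure by $e^{\theta U}$ changes the covariance of $X$ to $\Sigma'=\Sigma^{1/2}(\II-2\theta h)^{-1}\Sigma^{1/2}$. Therefore
\[
\av{e^{\theta U}}_\Sigma=e^{-\ell(-2\theta h)/2}\,\frac{q(\Sigma',\tr\Sigma-\tr\Sigma')}{q(\Sigma)} .
\]
Since $|(\II-2\theta h)^{-1}-\II|\leq\frac1{10}$, both $|\Sigma'-\Sigma|$ and $|\tr\Sigma'-\tr\Sigma|$ are at most $\frac1{10}$. After scaling by $|\Sigma'|\geq\frac9{10}$, Lemma \ref{lem-q} bounds the numerator by $C$. Also $q(\Sigma)\geq c$ and $|\ell(-2\theta h)|\leq C|h|^2$. Hence $\av{e^{|U|/40}}_\Sigma\leq C$, and in particular
\begin{equation}\label{moments}
\av{U^4}_\Sigma\leq C,\qquad\av{W^4}_\Sigma\leq C .
\end{equation}
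The second bound comes from $h=\Sigma^2$, for which $W=U+1$. The first gives the upper bound of the lemma.

\medskip
\noindent\textbf{Step 2: lower bound.} We may take $\Sigma$ diagonal. The conditional law is invariant under a change of sign of each $g_i$, so
\[
\Var_\Sigma(g\cdot hg)=\Var_\Sigma\Big(\sum_ih_{ii}g_i^2\Big)+4\sum_{i<j}h_{ij}^2\av{g_i^2g_j^2}_\Sigma .
\]
By \eqref{pair-g} it suffices to treat $h=\diag(h_1,\dots,h_d)$ with $|h|=1$ and $\sum h_i\sigma_i=0$. Lagrange's identity then gives $\sum_{i<j}(h_i\sigma_j-h_j\sigma_i)^2=1$. By \eqref{stein}, \eqref{pair-g} and \eqref{moments},
\[
\frac19\leq\av{WU^2}_\Sigma=\big\langle WU\,(U-\av U_\Sigma)\big\rangle_\Sigma\leq C\sqrt{\Var_\Sigma U}.\qedhere
\]
\end{proof}

\subsection{Proof of the estimates in Theorem \ref{thm-higher}}

Given a physical $Q$, choose the diagonal matrix $\Sigma$ with $|\Sigma|=1$ and $T(\Sigma)=\tau M$, where $\tau=\tr\Sigma$. Since $T$ preserves the trace, $DT(\Sigma)$ restricts to a linear map $\LL:\Q\to\Q$. For $H,J\in\Q$ put
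\[
\widehat H=\Sigma^{-1/2}H\Sigma^{-1/2},\qquad(H,J)_\Sigma=\widehat H:\widehat J,\qquad|H|_\Sigma=|\widehat H| .
\]
Then $\widehat H:\Sigma=0$, and $|H|\leq|H|_\Sigma$ because $\|\Sigma\|\leq1$.

\medskip
\noindent\textbf{Step 1: the Hessian.} A traceless variation of $\Sigma$ leaves the sphere $|x|^2=\tau$ fixed. Differentiating the conditional density therefore gives
\begin{equation}\label{L-cov}
(\LL H,J)_\Sigma=\tfrac12\Cov_\Sigma\big(g\cdot\widehat Hg,\ g\cdot\widehat Jg\big).
\end{equation}
So $\LL$ is self-adjoint for $(\cdot,\cdot)_\Sigma$, and its spectrum lies in $[c,C]$ by Lemma \ref{lem-variance}.

The gradient $\nabla_\Q f(Q)$ is the traceless part of $-\frac\tau2\Sigma^{-1}$, and a variation $H$ of $M$ corresponds to the variation $\tau\LL^{-1}H$ of $\Sigma$. Hence
\[
D^2f(Q)[H,H]=\frac{\tau^2}2(\LL^{-1}H,H)_\Sigma .
\]
This is comparable to $\tau^2|H|_\Sigma^2=\tau^2\sum_{i,j}H_{ij}^2/(\sigma_i\sigma_j)$. Since $\sigma_i/3\leq\tau m_i\leq C\sigma_i$ by \eqref{N-bounds}, we obtain \eqref{bound-hessian}.

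\medskip
\noindent\textbf{Step 2: the inverse of $\LL$ in the Frobenius norm.} By \eqref{L-cov} and the sign symmetries, $\LL$ preserves diagonal matrices and multiplies the off-diagonal entry $H_{ij}$ by $\av{g_i^2g_j^2}_\Sigma\geq\frac1{18}$. Now let $H\in\Q$ be diagonal. Then $N$ and $DN[H]$ are diagonal, and \eqref{param} gives
\[
\LL H-H=\Sigma\big(4NH+2DN[H]\,\Sigma\big).
\]
By \eqref{N-bounds}, $|\LL H-H|_\Sigma\leq C|H|$. Consequently,
\[
|\LL^{-1}H|\leq|H|+\big|\LL^{-1}(\LL H-H)\big|_\Sigma\leq C|H| .
\]
Thus $|\LL^{-1}H|\leq C|H|$ for all $H\in\Q$.

\medskip
\noindent\textbf{Step 3: conclusion.} We restrict all maps to the hyperplane of matrices with trace $\tau$. By Step 2 and Lemmas \ref{lem-calculus} and \ref{lem-T}, the function $G=(G\circ T)\circ T^{-1}$ has type $C$ at $\tau M$. Since $D^kG(M)=\tau^kD^kG(\tau M)$ and $\tau|M|=|T(\Sigma)|\leq C$, this proves \eqref{bound-gevrey}. The physical domain is convex and $|M|\geq d^{-1/2}$ on it. So $G$ and all its derivatives are Lipschitz there, and they extend continuously to the closure.\qed

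\subsection{Proof of the optimality in Theorem \ref{thm-higher}}\label{sec-optimal}

Suppose that for some $d$, \eqref{bound-gevrey} holds with $(k!)^\alpha$ and $\alpha<2$. We may assume $\alpha\geq1$.

\medskip
\noindent\textbf{Step 1: reduction to $d=2$.} We indicate the dimension by a subscript. We need the identity $G_d(M\oplus0)=G_2(M)$, which is due to \cite{WZZ26} and can also be read off from \eqref{param}. Indeed, let $\Sigma$ be a positive diagonal $2\times2$ matrix, apply \eqref{param} to $\Sigma\oplus\eps\II_{d-2}$, and let $\eps\to0$. By \eqref{contour} and dominated convergence, $q$, $N_{11}$ and $N_{22}$ tend to their two-dimensional values, while $N$ stays bounded. So $T$ tends to $T(\Sigma)\oplus0$, and $G_d\circ T$ tends to $G_2(T(\Sigma))$.

All derivatives of $G_d$ are continuous up to the boundary, so the assumed bound holds for $G_2$ as well.

\medskip
\noindent\textbf{Step 2: the case $d=2$.} Write $M=\frac12\diag(1-r,1+r)$ with $0<r<1$, and let $\kappa=(\mu_2-\mu_1)/2$. Then $r=\mathrm I_1(\kappa)/\mathrm I_0(\kappa)$ and $\ud G/\ud r=\kappa-r/(1-r^2)$. Put
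\[
x=1-r,\qquad w=\frac1\kappa=\frac{1-r^2}{r+(1-r^2)\,\ud G/\ud r}.
\]
Then $w$ is a smooth function of $x$ up to $x=0$, with $w(0)=0$ and $w'(0)=2$. We extend it smoothly across $0$. By our assumption and Lemma \ref{lem-calculus} with exponent $\alpha$, both $w(x)$ and its inverse $x(w)$ have finite type at $0$. So the Taylor coefficients $b_k$ of $x(w)$ satisfy
\begin{equation}\label{b-upper}
|b_k|\leq A^k(k!)^{\alpha-1}\qquad\text{for some }A .
\end{equation}
On the other hand, Bessel's equation gives $\ud r/\ud\kappa=1-r^2-r/\kappa$, that is,
\[
w^2x'(w)=2x-x^2-w(1-x).
\]
Comparing Taylor coefficients, we find $b_1=\frac12$ and
\[
2b_k=(k-2)b_{k-1}+\sum_{j=1}^{k-1}b_jb_{k-j},\qquad k\geq2 .
\]
Thus $b_2=\frac18$, all $b_k$ with $k\geq1$ are positive, and $b_k\geq(k-2)!/2^{k+1}$ for $k\geq2$. This contradicts \eqref{b-upper} for large $k$, and completes the proof of Theorem \ref{thm-higher}.\qed

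\end{document}
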